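\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\Bbbk}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\FM}{\mathfrak{M}}
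\newcommand{\SK}{\mathscr{K}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SM}{\mathscr{M}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\SU}{\mathscr{U}}
\newcommand{\SX}{\mathscr{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\hat}{\widehat}
\renewcommand{\subset}{\subseteq}

\title{Locally principal Galois orders and Gelfand-Zeitlin fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartwig proved that a Galois ring whose generators preserve the Gelfand-Zeitlin subring $\Ga$ is a Galois order, and that every character of $\Ga$ then occurs in a simple module. We replace his hypothesis by a weaker, local condition on the generators, and show that for groups with finite inertia in codimension one the new condition is also necessary. For difference operators on a lattice over a field of characteristic zero, we deduce that every Galois order is isomorphic to a principal one.

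Next we consider an arbitrary Galois ring in which $\Ga$ is maximal commutative. We show that a character occurs in a simple module as soon as it is fixed by only finitely many reflections. When its stabilizer is finite we prove a sharp bound on the total multiplicity, with no principality or freeness assumption.

Finally, the existence statement does not extend to all Galois orders: we construct a finitely generated Galois order over $\C[x,y]$ with an empty Gelfand-Zeitlin fiber.
\end{abstract}

\maketitle

\subsubsection*{Notation}
We use the setting of \cite[Sec.~2.1]{H20}. Thus $\La$ is an integrally closed domain, $G\subset\Aut(\La)$ is a finite group, and $\SM\subset\Aut(\La)$ is a monoid normalized by $G$ with $\SM\SM^{-1}\cap G=\{1\}$. The ring $\La$ is assumed to be a noetherian module over $\Ga=\La^G$. We put
\[L=\Frac\La,\qquad K=\Frac\Ga,\qquad \SL=L\ast\SM,\qquad \SK=\SL^G,\qquad W=\SM G\subset\Aut(\La).\]
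Elements of $\SL$ are written $X=\sum_\mu x_\mu\mu$, with support $\Supp X=\{\mu\mid x_\mu\neq0\}$ and evaluation $X(a)=\sum_\mu x_\mu\mu(a)$. The normalized valuation at a height one prime $P\subset\La$ is $v_P$.

\section{Introduction}

\subsection{Galois orders}
A subring $\SU\subset\SK$ containing $\Ga$ is a \emph{Galois ring} if $K\SU=\SK=\SU K$. It is a \emph{Galois order} if moreover its intersection with each finite-dimensional left (right) $K$-subspace of $\SK$ is a finitely generated left (right) $\Ga$-module. These notions are due to Futorny and Ovsienko \cite{FO10,FO14}, who showed that when $\SM$ is a group, a Galois ring is an order precisely when $\SU\cap K=\Ga$ \cite[Thm.~5.2]{FO10}. That condition involves all products of generators.

Hartwig \cite[Thm.~1.1]{H20} found a sufficient condition which is checked one generator at a time: $X(\Ga)\subset\Ga$. The resulting orders are called \emph{principal}. They are the Galois rings inside $\SK_\Ga=\{X\in\SK\mid X(\Ga)\subset\Ga\}$, and they have a canonical simple Gelfand-Zeitlin module for each character of $\Ga$. The later theories of flag orders \cite{W24} and Hopf Galois orders \cite{H21} are built on the same hypothesis. Schwarz \cite{S23} asked for a Galois order which is not principal, and has recently given one \cite{S26}. Our first result determines what has to be added to Hartwig's condition to obtain all Galois orders.

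The \emph{inertia} of a height one prime $P\subset\La$ is
\[I_P=\{w\in W\mid w(a)-a\in P\ \ \forall a\in\La\}.\]
Its elements other than $1$ are the \emph{reflections along $P$}. We say that $W$ has \emph{finite inertia} if every $I_P$ is finite.

Let $\langle W\rangle$ be the group generated by $W$. Pick one prime $P$ from each $\langle W\rangle$-orbit of height one primes, and let $\SP$ be the set of all composites
\[\La\xrightarrow{\ w\ }\La\longrightarrow\Frac(\La/P),\qquad w\in\langle W\rangle.\]
Then $W$ acts on $\SP$ from the right by composition. For $\rho\in\SP$ we write $P_\rho$ for its kernel, and $\La_\rho$, $v_\rho$ for the local ring and the valuation at $P_\rho$. A \emph{gauge} is a family $(t_\rho)_{\rho\in\SP}$ in $K^\times$ which is constant on $G$-orbits. It is \emph{moderate} if for each $\mu\in\SM$ there is a nonzero $a\in\La$ with $|v_{\rho\mu}(t_{\rho\mu})-v_\rho(t_\rho)|\le v_\rho(a)$ for all $\rho$.

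\begin{Theorem}\label{thm:A}
Let $\SU$ be generated by $\Ga$ and a subset $\SX\subset\SK$ whose supports generate the monoid $\SM$. Consider the following condition on a gauge:
\begin{equation}\label{eq:star}
\sum_{\mu}x_\mu\,\mu(t_{\rho\mu}\,\ga)\in t_\rho\La_\rho\qquad\text{for all }X\in\SX,\ \ga\in\Ga,\ \rho\in\SP.
\end{equation}
\begin{enumerate}[{\rm (i)}]
\item If \eqref{eq:star} holds for a moderate gauge, then $\SU$ is a Galois order and $\Ga$ is maximal commutative in $\SU$. When $\SM$ is a group, every gauge satisfying \eqref{eq:star} is moderate.
\item Suppose that $\SM$ is a group and $W$ has finite inertia. Then $\SU$ is a Galois order if and only if \eqref{eq:star} holds for some gauge.
\end{enumerate}
\end{Theorem}

The gauge $t_\rho=1$ gives back \cite[Thm.~1.1(i)(ii)]{H20}. No ground field is needed, and wild ramification is allowed. The inertia hypothesis cannot be removed (Example \ref{ex:half}). For monoids we do not characterize Galois orders, but we do give a necessary and sufficient condition on generators for $\Ga$ to be maximal commutative (Theorem \ref{thm:converse}).

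The proof adapts the classical fact that an order in a matrix algebra stabilizes a lattice. Subalgebras of skew group rings have been constructed from conditions in codimension one by Ginzburg, Kapranov and Vasserot \cite{GKV97}, and from data attached to inertia groups by Rains \cite[Sec.~5]{R20}.

\subsection{Gelfand-Zeitlin fibers}
Suppose now that $\La$ is finitely generated over an algebraically closed field $\K$, of any characteristic, and that $W$ acts $\K$-linearly. A $\SU$-module $V$ is \emph{Gelfand-Zeitlin} if $\Ga$ acts locally finitely. The left (right) \emph{fiber} of a character $\xi:\Ga\to\K$ is the set of isomorphism classes of simple left (right) Gelfand-Zeitlin modules whose generalized weight space $V_\xi$ is nonzero. Fix a maximal ideal $\Fn\subset\La$ over $\ker\xi$, with stabilizers $G_\Fn\subset W_\Fn$.

For a Galois order, the fiber is non-empty and finite when $W_\Fn$ is finite. This is the main theorem of \cite{FO14}, extended to positive characteristic in \cite{S26}. For infinite $W_\Fn$, the existence results known to us require the order to be principal or co-principal \cite{H20,S26}. Webster \cite[Sec.~1.2]{W24} bounds the total multiplicity by $[W_\Fn:G_\Fn]$ for principal orders attached to reflection groups under a freeness assumption; see also \cite[Thm.~4.12]{FO14}. In our second result $\SU$ need not be principal, free, or even an order, and $\SM$ is any monoid.

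\begin{Theorem}\label{thm:B}
Let $\SU$ be a Galois ring in which $\Ga$ is maximal commutative.
\begin{enumerate}[{\rm (i)}]
\item If there are only finitely many reflections along primes $P\subset\Fn$, then the left and right fibers of $\xi$ are non-empty.
\item If $W_\Fn$ is finite, then, with $V$ running over either fiber,
\[1\le\sum_V\dim V_\xi\le[W_\Fn:G_\Fn].\]
\end{enumerate}
\end{Theorem}

The stabilizer in (i) may be infinite, and the bound in (ii) is attained. One would like to drop the hypothesis in (i) for Galois orders. This would be the common generalization of the existence theorems of Futorny-Ovsienko and Hartwig. It is false.

\begin{Theorem}\label{thm:C}
There is a finitely generated Galois order over $\Ga=\La=\C[x,y]$, with $\SM\cong\Z^2\rtimes\Z/2\Z$ and $|I_P|\le2$ for all $P$, for which both fibers at the origin are empty.
\end{Theorem}

\subsection{Difference operators}
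Let $A$ be a polynomial ring in finitely many variables over a field $\K$ of characteristic zero. By the \emph{lattice setting over $A$} we mean
\begin{equation}\label{eq:lattice}
\La=A[x_1,\ldots,x_r],\qquad \SM=\Z^r\text{ acting by translations},\qquad G\subset\GL_r(\Z)\text{ finite},
\end{equation}
with $W$ acting trivially on $A$. The rings $\SK$ used in \cite[Sec.~4]{H20} for $U(\mathfrak{gl}_n)$, finite W-algebras of type $A$ and orthogonal Gelfand-Zeitlin algebras are of this form, with $A$ the symmetric polynomials in the top row of variables. Here Hartwig's theorem has a global converse. A \emph{twist} is an automorphism of $\SK$ obtained by restricting a $G$-equivariant automorphism of $\SL$ of the form $a\mu\mapsto ac_\mu\mu$, where $c_\mu\in L^\times$. Twists fix $K$ pointwise.

\begin{Theorem}\label{thm:D}
Let $\SU$ be a Galois order in the lattice setting over $A$.
\begin{enumerate}[{\rm (i)}]
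\item If $A=\K$, then some twist maps $\SU$ onto a principal Galois order.
\item If $\SU$ is finitely generated as a ring over $\Ga$, then the same holds after replacing $A$ by its integral closure in a finite extension of $\Frac A$.
\end{enumerate}
\end{Theorem}

So, for $A=\K$ algebraically closed, all of \cite[Thm.~1.1]{H20} holds for every Galois order in this setting. That includes the construction of simple modules from $\Ga^\ast$, which is canonical once the twist is chosen. The extension of scalars in (ii) is necessary (Example \ref{ex:half}). Informally the twist is conjugation by a product of Gamma functions. Its construction is an equivariant version of the argument behind the Ore-Sato theorem \cite{AP02}; formal products of this kind also appear in \cite{R20}.

\section{Galois orders}

\subsection{Preliminaries}
The rings $\La$ and $\Ga$ are noetherian and integrally closed, and $L/K$ is Galois with group $G$ \cite[Lem.~2.1]{H20}. The restrictions $\mu|_\Ga$ for $\mu\in\SM$ are pairwise distinct. Hence the centralizer of $\Ga$ in $\SK$ is $K$, and $\Ga$ is maximal commutative in $\SU$ iff $\SU\cap K=\Ga$. This holds in every Galois order \cite[Prop.~2.14]{H20}. The ring generated by $\Ga\cup\SX$ is a Galois ring iff the supports of the elements of $\SX$ generate $\SM$ \cite[Prop.~2.9]{H20}. A Galois ring inside a Galois order is a Galois order \cite[Lem.~2.16]{H20}.

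We need two standard facts from ramification theory.
\begin{enumerate}[{\rm (F1)}]
\item Two homomorphisms from $\La$ to a field which agree on $\Ga$ differ by an element of $G$ \cite[Ch.~V, \S2.2]{BAC}.
\item Let $\si\in\SP$ and $q=P_\si\cap\Ga$, and let $G_\si=G\cap I_{P_\si}$ be the stabilizer of $\si$ in $G$. Then $(\La_\si)^{G_\si}$ is a discrete valuation ring whose maximal ideal is generated by $q$ and whose residue field is finite and separable over that of $\Ga_q$ \cite[Ch.~I, \S7]{Se}.
\end{enumerate}

\begin{Definition}
Let $P$ be any prime of $\La$. Two elements $\mu,\nu\in\SM$ lie in the same \emph{$P$-class} if $\mu(\ga)-\nu(\ga)\in P$ for all $\ga\in\Ga$.
\end{Definition}

For $P=P_\rho$, (F1) says that this means $\rho\nu\in\rho\mu G$. Thus the $P$-class of a unit $\mu$ of $\SM$ is
\begin{equation}\label{eq:class}
\SM\cap I_P\,\mu\, G.
\end{equation}
A finite submonoid of a group is a group. Also, since $\SM\cap G=\{1\}$, an element of $\SM$ which is invertible in $W$ is invertible in $\SM$. So if $I_P$ is finite, then \eqref{eq:class} is a finite set of units of $\SM$.

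\subsection{Separation of coefficients}
For $X\in\SL$ and $C\subset\SM$ put $X_C=\sum_{\mu\in C}x_\mu\mu$. Products such as $\La X\Ga$ or $\La_P\SU$ denote additive spans in $\SL$.

\begin{Lemma}\label{lem:sep}
Let $S\subset\SM$ be finite and let $X\in\SL$ have support in $S$.
\begin{enumerate}[{\rm (i)}]
\item There is a nonzero $d_S\in\La$, depending only on $S$, such that $d_Sx_\mu\mu\in\La X\Ga$ for all $\mu\in S$.
\item For any prime $P$ and any $P$-class $C$ we have $X_C\in\La_PX\Ga$.
\item Let $\rho,\si\in\SP$, and suppose that for each $\nu\in S$ we are given $w_\nu\in\nu G$ with $\rho w_\nu=\si$. Then $\sum_{\nu}w_\nu(a)x_\nu\nu\in\La_\rho X\Ga$ for all $a\in(\La_\si)^{G_\si}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Write $S=\{\mu_1,\ldots,\mu_n\}$. By Dedekind's theorem there are $\ga_i\in\Ga$ with $d_S=\det\big(\mu_j(\ga_i)\big)\ne0$ \cite[Lem.~2.17]{H20}. Apply Cramer's rule to $X\ga_i=\sum_j\mu_j(\ga_i)x_{\mu_j}\mu_j$.

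\smallskip\noindent
(ii): Put $O=\La_P$. Let $B\subset O^S$ be the $O$-algebra generated by the tuples $(\mu(\ga))_{\mu\in S}$ for $\ga\in\Ga$. Letting $B$ act coefficientwise, we have $B\cdot X=OX\Ga$. Given $\mu\in S\cap C$ and $\nu\in S\setminus C$, choose $\ga$ with $\mu(\ga)-\nu(\ga)\in O^\times$. The tuple
\[e_{\mu\nu}=\Big(\frac{\kappa(\ga)-\nu(\ga)}{\mu(\ga)-\nu(\ga)}\Big)_{\kappa\in S}\in B\]
is $1$ at $\mu$ and $0$ at $\nu$. So $1-\prod_\mu(1-\prod_\nu e_{\mu\nu})\in B$ is the indicator function of $S\cap C$.

\smallskip\noindent
(iii): Keep this notation with $P=P_\rho$. Put $R=(\La_\si)^{G_\si}$ and $q=P_\si\cap\Ga$. Let $B'\supseteq B$ be the $O$-algebra generated by the tuples $(w_\nu(a))_\nu\in O^S$ for $a\in R$. We must show that $B'=B$.

All entries of an element of $B'$ have the same image in the residue field $k$ of $O$. As $O^S$ is finite over $O$, both $B$ and $B'$ are therefore finite local $O$-algebras with residue field $k$. Elements of $\Ga\setminus q$ give units of $B$, so $B'$ is a quotient of $B\otimes_{\Ga_q}R$. Hence, if $\mathfrak b$ is the maximal ideal of $B$, then $B'/\mathfrak bB'$ is a quotient of $k\otimes_{\Ga_q}R$. By (F2) the latter is a finite product of fields. Its local quotient $B'/\mathfrak bB'$ is thus a field, and so equals $k$. Therefore $B'=B+\mathfrak bB'$, and Nakayama's lemma applies.
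\end{proof}

Part (ii) of the next lemma is a local form of the argument for \cite[Thm.~5.2]{FO10}.

\begin{Lemma}\label{lem:bound}
Let $\SU$ be a Galois ring with $\SU\cap K=\Ga$.
\begin{enumerate}[{\rm (i)}]
\item $\La_P\SU\cap L=\La_P$ for every height one prime $P$.
\item For each finite set $S$ of units of $\SM$ there is a nonzero $d\in\Ga$ with the following property. If $P$ has height one and $Y\in\La_P\SU$ has support in $S$, then $dy_\mu\in\La_P$ for all $\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): After clearing a denominator outside $P$, it is enough to consider $a\in\La\SU\cap L$. Let $p=P\cap\Ga$, and let $b_1,\ldots,b_n$ be a basis of $\Ga_p\La$ over the discrete valuation ring $\Ga_p$. Then $a=\sum b_iX_i$ with $X_i\in\Ga_p\SU$, and also $a=\sum b_ia_i$ with $a_i\in K$. Applying $g\in G$ gives $\sum_ig(b_i)(X_i-a_i)=0$. The matrix $(g(b_i))_{g,i}$ is invertible, so $a_i=X_i\in\Ga_p\SU\cap K=\Ga_p$.

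\smallskip\noindent
(ii): Fix $\mu\in S$ and choose $Z\in\SU$ with $z_{\mu^{-1}}\ne0$. Put $S'=\mu\Supp Z$. By Lemma \ref{lem:sep}(i), $d_Sy_\mu\mu Z\in\La_P\SU$. Applying that lemma again, to the coefficient of $1$, gives
\[d_{S'}d_S\,\mu(z_{\mu^{-1}})\,y_\mu\in\La_P\SU\cap L=\La_P.\]
The factor in front of $y_\mu$ is nonzero and independent of $P$ and $Y$. Let $d\in\Ga$ be a nonzero common $\La$-multiple of these factors.
\end{proof}

\subsection{Divisors}
The ring $L\ast W$ acts on the functions $\ph:\SP\to L$ by
\[(a\ph)(\rho)=a\,\ph(\rho),\qquad(w\ph)(\rho)=w\big(\ph(\rho w)\big).\]
The $G$-invariant functions form a $\SK$-module $\A$, analogous to Weil's repartitions. The constant functions form a submodule $K\subset\A$, on which $\SK$ acts by evaluation. Note that $P_{\rho w}=w^{-1}(P_\rho)$ and $v_{\rho w}=v_\rho\circ w$.

\begin{Definition}
A \emph{divisor} is a $G$-invariant function $D:\SP\to\Z\cup\{\pm\infty\}$ such that $D(\rho)\in v_\rho(K^\times)$ whenever $D(\rho)$ is finite. We put
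\[\A(D)=\{\ph\in\A\mid v_\rho(\ph(\rho))\ge-D(\rho)\ \ \forall\rho\},\qquad\SK_D=\{X\in\SK\mid X\A(D)\subset\A(D)\}.\]
We call $D$ \emph{moderate} if it is $\Z$-valued and for each $\mu\in\SM$ there is a nonzero $a\in\La$ with $|D(\rho\mu)-D(\rho)|\le v_\rho(a)$ for all $\rho$.
\end{Definition}

Clearly $\SK_D$ is a ring containing $\Ga$. If $D(\rho)$ is finite, then the bound at $\rho$ is attained by some $\ph\in\A(D)$ supported on $\rho G$. For a $\Ga$-submodule $N\subset\A$ put
\[D_N(\rho)=-\inf_{\ph\in N}v_\rho(\ph(\rho)).\]
This is a divisor by (F2), since $\ph(\rho)\in L^{G_\rho}$ for all $\ph\in\A$.

\begin{Lemma}\label{lem:sat}
Let $D=D_N$ and $X\in\SK$. Then $X\in\SK_D$ iff $XN\subset\A(D)$. In particular, if $N$ is a $\SU$-submodule, then $\SU\subset\SK_D$.
\end{Lemma}

\begin{proof}
One direction holds because $N\subset\A(D)$. Assume $XN\subset\A(D)$ and fix $\rho\in\SP$. Then
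\begin{equation}\label{eq:sat}
v_\rho\big((Y\ph)(\rho)\big)\ge-D(\rho)\qquad\text{for all }Y\in\La_\rho X\Ga,\ \ph\in N.
\end{equation}
Let $\psi\in\A(D)$ and let $C$ be a $P_\rho$-class. It suffices to write $(X_C\psi)(\rho)$ in the form $(Y\ph)(\rho)$ with $Y$ and $\ph$ as in \eqref{eq:sat}. Choose $\si\in\SP$ and $w_\nu\in\nu G$ with $\rho w_\nu=\si$ for all $\nu\in C$. By $G$-invariance,
\[(X_C\psi)(\rho)=\sum_{\nu\in C}x_\nu w_\nu(\psi(\si)).\]
We may assume $\psi(\si)\neq0$. By the definition of $D$ there is $\ph\in N$ with $v_\si(\ph(\si))\le v_\si(\psi(\si))$. Thus $\psi(\si)=a\ph(\si)$ with $a\in(\La_\si)^{G_\si}$. Take $Y=\sum_{\nu\in C}w_\nu(a)x_\nu\nu$, which lies in $\La_\rho X\Ga$ by Lemma \ref{lem:sep}(ii)(iii).
\end{proof}

A gauge $t$ is an element of $\A$. Taking $N=\Ga t$ in the lemma, we find that
\begin{equation}\label{eq:translate}
\text{\eqref{eq:star} holds iff }\SX\subset\SK_D,\quad\text{where }D(\rho)=-v_\rho(t_\rho).
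\end{equation}
Every $\Z$-valued divisor arises in this way. For $D=0$ we get $\SK_D=\SK_\Ga$.

\begin{Example}
Let $\La=\C[x]$, $G=1$ and $\SM=\langle\mu\rangle$ with $\mu(x)=x+1$. The operator $x^{-1}\mu$ does not preserve $\Ga$. But it and its inverse $(x-1)\mu^{-1}$ satisfy \eqref{eq:star}, where $t_\rho=(x-n)^{-1}$ if $\rho$ is evaluation at an integer $n\le0$, and $t_\rho=1$ otherwise. Here $D$ is the divisor of poles of Euler's Gamma function.
\end{Example}

\subsection{The criterion and its converse}

\begin{Theorem}\label{thm:suff}
Let $D$ be a $\Z$-valued divisor.
\begin{enumerate}[{\rm (i)}]
\item If $D$ is moderate, then $\SK_D$ is a Galois order.
\item If $\SM$ is a group and $\SK_D$ contains a Galois ring, then $D$ is moderate.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $X\in\SK_D$ have support in a finite set $S$, and let $\mu\in S$. Use \eqref{eq:sat} with $N=\A(D)$, with $Y=d_Sx_\mu\mu$, and with $\ph$ attaining the bound at $\rho\mu$. This gives
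\begin{equation}\label{eq:key}
v_\rho(d_Sx_\mu)\ge D(\rho\mu)-D(\rho)\qquad\text{for all }\rho\in\SP.
\end{equation}

\smallskip\noindent
(i): Let $S\subset\SM$ be finite and $G$-stable. Choose a nonzero $a\in\Ga$ with $|D(\rho\mu)-D(\rho)|\le v_\rho(a)$ for all $\rho$ and all $\mu\in S$. Then $a\sum_{\mu\in S}\mu\in\SK_D$. Since $S$ is arbitrary, $\SK_D$ is a Galois ring. By \eqref{eq:key} and normality of $\La$, the elements of $\SK_D$ with support in $S$ lie in $\bigoplus_{\mu\in S}(ad_S)^{-1}\La\mu$. This is a noetherian $\Ga$-module on either side. Every finite-dimensional left or right $K$-subspace of $\SK$ is supported in some such $S$.

\smallskip\noindent
(ii): Each $\mu$ lies in the support of an element of $\SK_D$. So \eqref{eq:key} yields a nonzero $a_\mu\in\La$ with $D(\rho\mu)-D(\rho)\le v_\rho(a_\mu)$ for all $\rho$. Applied to $\rho\mu$ and $\mu^{-1}$, this gives $D(\rho)-D(\rho\mu)\le v_\rho(\mu(a_{\mu^{-1}}))$.
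\end{proof}

\begin{Theorem}\label{thm:converse}
Suppose that $W$ has finite inertia, and let $\SU$ be a Galois ring generated by $\Ga\cup\SX$. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\Ga$ is maximal commutative in $\SU$;
\item for each $\rho\in\SP$ there is a divisor $D$, finite at $\rho$, with $\SX\subset\SK_D$.
\end{enumerate}
If these hold and $\SM$ is a group, then $\SU\subset\SK_D$ for a single $\Z$-valued divisor $D$.
\end{Theorem}

\begin{proof}
(ii)$\Rightarrow$(i): If $a\in\SU\cap K$ preserves $\A(D)$ and $D(\rho)$ is finite, then $v_\rho(a)\ge0$. This holds for all $\rho$, so $a\in\La\cap K=\Ga$.

\smallskip\noindent
(i)$\Rightarrow$(ii): Let $\ph\in\A$ be the indicator function of $\rho G$. Put $N=\SU\ph$ and $D=D_N$. Then $\SU\subset\SK_D$ by Lemma \ref{lem:sat}. We claim that $D(\si)$ is finite whenever $\si\mu\in\rho G$ for some unit $\mu\in\SM$. The case $\si=\rho$ gives (ii).

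Let $C$ be the $P_\si$-class of $\mu$. It is a finite set of units, and
\[(X\ph)(\si)=\sum_{\nu\in C}x_\nu\qquad\text{for all }X\in\SU.\]
Since $X_C\in\La_\si\SU$ by Lemma \ref{lem:sep}(ii), Lemma \ref{lem:bound}(ii) bounds the valuations of these sums from below. So $D(\si)<\infty$. Next choose $X\in\SU$ with $x_\mu\ne0$. By Dedekind's theorem $(X\ga\ph)(\si)=X_C(\ga)$ is nonzero for some $\ga\in\Ga$. So $D(\si)>-\infty$, which proves the claim.

If $\SM$ is a group, then $D$ is finite on all of $\rho W$ by the claim, and the elements of $N$ vanish outside $\rho W$. Sum the modules $N$ over representatives $\rho$ of $\SP/W$. The divisor of the sum is $\Z$-valued, and Lemma \ref{lem:sat} applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (i) follows from \eqref{eq:translate} and Theorem \ref{thm:suff}. Part (ii) follows from part (i), \eqref{eq:translate} and Theorem \ref{thm:converse}.
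\end{proof}

\subsection{Bounded poles}
Hartwig's condition says that the functions $X(\ga)$ have no poles. In many cases the exact condition is that their poles have bounded order.

\begin{Corollary}\label{cor:poles}
Suppose that $W$ has finite inertia and that $\SM$ is a finitely generated abelian group with no finite orbit of height one primes. Then a Galois ring $\SU$ is a Galois order iff
\[\inf\{v_P(X(\ga))\mid X\in\SU,\ \ga\in\Ga\}>-\infty\qquad\text{for every height one prime }P.\]
\end{Corollary}

\begin{proof}
If the condition holds, then $N=\SU(\Ga)\subset K$ has a $\Z$-valued divisor. Use Lemma \ref{lem:sat} and Theorem \ref{thm:suff}.

Conversely, a Galois order lies in $\SK_D$ for a moderate $D$. We first show that $D$ is bounded on each orbit $\rho\SM$. All primes in the $\SM$-orbit $\Omega$ of $P_\rho$ have the same stabilizer $H$. Choose a finite symmetric generating set $T$ of $\SM$ containing generators of $H$. It makes $\Omega$ an infinite, connected, locally finite graph. As $D$ is moderate, the differences $D(\si\mu)-D(\si)$, for $\si\in\rho\SM$ and $\mu\in T$, are bounded. They vanish unless $P_\si$ lies in a certain finite set $\Sigma\subset\Omega$. So for $P_\si\notin\Sigma$, the value $D(\si)$ depends only on the connected component of $P_\si$ in $\Omega\setminus\Sigma$. There are finitely many components, and each vertex is within $|\Sigma|$ steps of one of them. Hence $D$ is bounded on $\rho\SM$, and therefore on each $W$-orbit.

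For each orbit $\rho W$ choose a nonzero $b\in\La$, fixed by $I_{P_\rho}$, with $v_\rho(b)\ge-D(\si)$ for all $\si\in\rho W$. A high power of the $I_{P_\rho}$-norm of a nonzero element of $P_\rho$ will do. Put $\tau(\rho w)=w^{-1}(b)$. This defines a nowhere vanishing $W$-invariant function $\tau\in\A(D)$. Then $X(\ga)\tau=X(\ga\tau)\in\A(D)$ for all $X\in\SU$ and $\ga\in\Ga$, which is the required bound.
\end{proof}

\begin{Example}\label{ex:half}
Let $G=1$ and $\SM=\langle\mu\rangle\cong\Z$, and let $y\in\La$ be a prime element with $\mu(y)\in\La^\times y$. Then
\[\SU=\bigoplus_{n\in\Z}y^{\lceil n/2\rceil}\La\mu^n\]
is a Galois order, generated over $\La$ by $\mu^{-1}$ and $(y\mu^2)^{\pm1}$. A twist $\theta$ sends the unit $y\mu^2$ to $yc\mu(c)\mu^2$ for some $c\in L^\times$, and this coefficient has odd valuation at $y$. So $\theta(\SU)$ contains an element $u\mu^{\pm2}$ in which $u$ has a pole at $y$. In particular $\theta(\SU)$ is never principal.
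\begin{enumerate}[{\rm (i)}]
\item Take $\La=\C[y][x]$, with $\mu(x)=x+1$ and $\mu(y)=y$. This shows that the extension of scalars in Theorem \ref{thm:D}(ii) is needed.
\item Take $\La=\C[y]$, with $\mu(y)=2y$. Evaluation at $0$ is a point $\rho\in\SP$ fixed by $\SM$, and $u\mu^{\pm2}$ lowers $v_\rho(\ph(\rho))$. So Theorems \ref{thm:A}(ii) and \ref{thm:converse} fail for infinite inertia, even up to twists.
\end{enumerate}
\end{Example}

\section{Gelfand-Zeitlin modules}

In this section $\SM$ is any monoid, $\Fn$ is a maximal ideal of $\La$, and $\Fm=\Fn\cap\Ga$. The anti-isomorphism $\dagger:L\ast\SM\to L\ast\SM^{-1}$ of \cite[Rem.~2.29]{H20} fixes $L$ and inverts the elements of $\SM$. It preserves the hypotheses of Theorem \ref{thm:B} and exchanges left with right.

\subsection{Non-empty fibers}

\begin{Proposition}\label{prp:nonempty}
Let $\SU$ be a Galois ring with $\SU\cap K=\Ga$. Suppose that there are only finitely many reflections along primes $P\subset\Fn$.
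\begin{enumerate}[{\rm (i)}]
\item For each unit $\mu\in\SM$ there is a nonzero $d\in\Ga$ with $dx_\mu\in\La_\Fn$ for all $X\in\SU$.
\item $\Fm\SU\ne\SU$ and $\SU\Fm\ne\SU$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i): Let $S$ be the union of the $P$-classes of $\mu$, over all height one primes $P\subset\Fn$. By \eqref{eq:class} it is a finite set of units. Take $d$ from Lemma \ref{lem:bound}(ii). If $X\in\SU$ and $C$ is the $P$-class of $\mu$, then $X_C\in\La_P\SU$ has support in $S$. So $dx_\mu\in\bigcap_{P\subset\Fn}\La_P=\La_\Fn$.

\smallskip\noindent
(ii): If $\Fm\SU=\SU$, then $1\in\Fm^j\SU$ for all $j$. Taking the coefficient of $\mu=1$ and using (i), we get $d\in\bigcap_j\Fn^j\La_\Fn=0$, a contradiction. For the other side apply $\dagger$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
The cyclic modules $\SU/\SU\Fm$ and $\SU/\Fm\SU$ are nonzero, so they have simple quotients. These are generated by a vector of weight $\xi$. A module generated by weight vectors is Gelfand-Zeitlin by \cite[Lem.~3.2]{H20}, whose proof does not use the characteristic.
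\end{proof}

\begin{Corollary}
In the setting of Theorem \ref{thm:B}, suppose that every maximal ideal of $\La$ satisfies the hypothesis of part {\rm (i)}. Then all fibers of a Galois ring $\SU$ are non-empty iff $\Ga$ is maximal commutative in $\SU$.
\end{Corollary}

\begin{proof}
The remaining implication goes back to \cite{FO14}. Let $u\in(\SU\cap K)\setminus\Ga$. For some height one prime $p\subset\Ga$ we can write $u=b/a$ with $a\in p$ and $b\in\Ga\setminus p$. Choose a maximal ideal $\Fm\supseteq p$ with $b\notin\Fm$. Then $b\in\Fm\SU\cap\SU\Fm$, so $\Fm\SU=\SU=\SU\Fm$.
\end{proof}

Infinitely many reflections are harmless if the gauge is constant near $\Fn$. The case $D=0$ of the next statement is the existence part of \cite[Thm.~1.1(iii)]{H20}.

\begin{Proposition}
Let $\SU\subset\SK_D$ be a Galois ring. If there is $f\in K^\times$ such that $D(\rho)=-v_\rho(f)$ whenever $P_\rho\subset\Fn$, then $\Fm\SU\ne\SU$.
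\end{Proposition}

\begin{proof}
Put $\ph(\si)=f$ if $P_\si$ lies in a $G$-conjugate of $\Fn$, and $\ph(\si)=0$ otherwise. Then $\ph\in\A(D)$. Let $C$ be the $\Fn$-class of $1$ and let $X\in\SU$. If $P_\rho\subset\Fn$, then $(X_C\ph)(\rho)=X_C(f)$ by (F1). This lies in $f\La_\rho$ by Lemma \ref{lem:sep}(ii). So $X\mapsto f^{-1}X_C(f)$ is a left $\Ga$-linear map $\SU\to\La_\Fn$ sending $1$ to $1$.
\end{proof}

\subsection{Multiplicities}
We use the following result \cite[Thm.~18]{DFO94}, which applies because $\Ga$ is a Harish-Chandra subalgebra of $\SU$ \cite[Prop.~2.5]{H20}. The bimodule
\[\hat\SU=\varprojlim_j\ \SU/(\Fm^j\SU+\SU\Fm^j)\]
is a topological algebra receiving a homomorphism from the $\Fm$-adic completion $\hat\Ga$. The assignment $V\mapsto V_\xi$ is a bijection from the left fiber of $\xi$ to the set of isomorphism classes of simple discrete $\hat\SU$-modules.

\begin{Lemma}\label{lem:rank}
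Under the hypotheses of Theorem \ref{thm:B}(ii), $\hat\SU$ is finitely generated over the domain $\hat\Ga$ on either side. As a left $\hat\Ga$-module it is torsion-free of rank at most $[W_\Fn:G_\Fn]$.
\end{Lemma}

\begin{proof}
Let $C$ be the $\Fn$-class of $1$. By (F1), $\mu g\mapsto\mu$ induces a bijection $W_\Fn/G_\Fn\to C$. So the union $S$ of the $G$-conjugates of $C$ is a finite set of units. Put $B=\big(\bigoplus_{\mu\in S}\La\mu\big)^G$. We regard $\Ga$-bimodules as modules over the noetherian ring $\Ga\otimes_\K\Ga$. Then $\hat\SU$ is the completion of $\SU$ at the maximal ideal $\FM=\Fm\otimes\Ga+\Ga\otimes\Fm$.

Reflections along primes $P\subset\Fn$ lie in $W_\Fn$. So Proposition \ref{prp:nonempty}(i) gives a nonzero $d\in\Ga$ with $dx_\mu\in\La_\Fn$ for all $X\in\SU$ and $\mu\in S$. By $G$-invariance the same holds at each conjugate of $\Fn$. Hence $X\mapsto dX_S$ is a bimodule map $\SU\to\Ga_\Fm B$. Its kernel vanishes after localization at $\FM$. Indeed, for $\mu\notin S$ no maximal ideal of $\La$ contains both $\Fm$ and $\mu(\Fm)$, so $(\La\mu)_\FM=0$ by Nakayama's lemma, and hence $(L\mu)_\FM=0$. Thus $\SU_\FM$ embeds in the finitely generated module $B_\FM$, and $\hat\SU$ embeds in the completion $\hat B$.

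The completion of $\La\mu$ is the sum of the $\hat\La_{\Fn'}\mu$ over the maximal ideals $\Fn'$ containing $\Fm$ and $\mu(\Fm)$. Completion is exact, so it commutes with taking $G$-invariants. Since $G$ is transitive on the maximal ideals over $\Fm$, we get
\[\hat B\cong\Big(\bigoplus_{\mu\in C}\hat\La_\Fn\,\mu\Big)^{G_\Fn},\qquad\hat\Ga=(\hat\La_\Fn)^{G_\Fn}.\]
The ring $\hat\La_\Fn$ is a domain, because normal varieties are analytically irreducible \cite[Ch.~VIII, \S13]{ZS}, and $G_\Fn$ acts faithfully on it. So $\hat B$ is finitely generated on either side, torsion-free, and of rank $|C|$ by Galois descent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
The lower bound follows from part (i). By $\dagger$ it is enough to treat left modules. Let $J_j$ be the annihilator of the finite-dimensional left module $\hat\SU/\hat\SU\Fm^j$. It is a two-sided ideal of finite codimension which lies in $\hat\SU\Fm^j$ and contains a power of $\Fm$. As $\hat\SU$ is a finitely generated right $\hat\Ga$-module, it follows that $\hat\SU=\varprojlim\hat\SU/J_j$.

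Each $V_\xi$ is generated by a vector killed by $\Fm$, so it is a simple module over the finite-dimensional algebra $\hat\SU/J_1$. Hence the fiber is finite and $\hat\SU/J_1$ maps onto $\prod_V\End_\K(V_\xi)$. This product contains $m=\sum_V\dim V_\xi$ nonzero orthogonal idempotents. Orthogonal idempotents lift along surjections of finite-dimensional algebras, so we obtain nonzero orthogonal idempotents $e_1,\ldots,e_m\in\hat\SU$. The sum $\sum_i\hat\SU e_i$ is direct, and each term is a nonzero torsion-free left $\hat\Ga$-module. Lemma \ref{lem:rank} gives $m\le[W_\Fn:G_\Fn]$.
\end{proof}

\begin{Example}
Let $\La=\C[x]$ and $G=1$, and let $\SM$ be the cyclic group of order $n$ acting by scalars. Then $\La\ast\SM$ has $n$ one-dimensional modules over the origin. So the bound is attained for every value of the index.
\end{Example}

\subsection{A Galois order with an empty fiber}

\begin{proof}[Proof of Theorem \ref{thm:C}]
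Let $G=1$, and let $Q\subset\C^\times$ be the group generated by $2$ and $3$. For $a\in Q$ define
\[s_a:(x,y)\mapsto(a^{-1}y,ax),\qquad\mu_a:(x,y)\mapsto(ax,a^{-1}y),\qquad\ell_a=y-ax.\]
Then $s_as_b=\mu_{a/b}$. These automorphisms form a group $\SM\cong\Z^2\rtimes\Z/2\Z$, generated by $s_1,s_2,s_3$. Its reflections are the $s_a$, along the distinct primes $(\ell_a)$, and $s_a(\ell_a)=-\ell_a$. Put $\ep_1=\ep_2=\ep_3=1$ and $\ep_6=-1$. Let $\SU$ be the Galois ring generated by $\La$ and the four elements
\[X_a=\ell_a^{-1}(1-\ep_as_a),\qquad a\in\{1,2,3,6\}.\]

We first show that $\SU$ is an order. Put $D(\rho)=1$ if $P_\rho=(\ell_{6b^2})$ for some $b\in Q$, and $D(\rho)=0$ otherwise. Since $\mu_b(\ell_a)=b^{-1}\ell_{ab^2}$ and $s_1(\ell_a)=-a\ell_{1/a}$, the divisor $D$ is $\SM$-invariant. So it is moderate, and $\SM\subset\SK_D$. For $\ph\in\A(D)$, the bound on $(X_a\ph)(\rho)$ therefore needs checking only when $P_\rho=(\ell_a)$. In that case $\rho s_a=\rho$ and $\ep_a=(-1)^{D(\rho)}$. Writing $\ph(\rho)=\ell_a^{-D(\rho)}h$ with $h\in\La_\rho$, we get
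\[(X_a\ph)(\rho)=\ell_a^{-D(\rho)}\,\frac{h-s_a(h)}{\ell_a}\in\ell_a^{-D(\rho)}\La_\rho.\]
Thus $\SU\subset\SK_D$, and $\SU$ is a Galois order by Theorem \ref{thm:suff}.

Now let $\Fm=(x,y)$ and $u_a=\ep_as_a$. Then
\[u_a=1-\ell_aX_a=X_a\ell_a-1,\qquad u_2u_1u_3u_6=-\mu_2\mu_{1/2}=-1.\]
For $Y\in\SU$ we have $u_aY\equiv Y$ modulo $\Fm\SU$, and $Yu_a\equiv-Y$ modulo $\SU\Fm$. Modulo either one-sided ideal it follows that $-1=u_2u_1u_3u_6\equiv1$. Hence $\Fm\SU=\SU=\SU\Fm$. So no left or right $\SU$-module has a nonzero vector killed by $\Fm$.
\end{proof}

\begin{Remark}
By \cite[Thm.~3.3]{H20}, this order is not isomorphic over $\Ga$ to any principal or co-principal Galois order. Its dimension is the smallest possible. Indeed, if $\Fm$ has height one and $\Fm\SU=\SU$, then $\Ga_\Fm\SU\cap K$ contains the inverse of a uniformizer, so $\SU\cap K\ne\Ga$.
\end{Remark}

\section{Galois orders of difference operators}

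We now work in the lattice setting \eqref{eq:lattice}.

\subsection{Coefficients in a field}
Let $A=\K$. The group $W=\Z^r\rtimes G$ acts properly on $\mathbb R^r$ by isometries of a $G$-invariant inner product. For $w\in W$, the polynomials $w(x_i)-x_i$ have rational coefficients and degree at most one. It follows that the reflections in our sense are exactly the Euclidean reflections in $W$, and that $|I_P|\le2$. If $s$ is the reflection along $P$, then $P=(\ell)$ with $s(\ell)=-\ell$. Hence
\begin{equation}\label{eq:sign}
s(a)/a\equiv(-1)^{v_P(a)}\pmod{P\La_P}\qquad\text{for all }a\in L^\times.
\end{equation}

A translation which preserves the ideal $(f)$ fixes $f$, as one sees from the terms of top degree. Then $f$ is fixed by all $\K$-multiples of that translation. So each $\SM$-orbit of height one primes has the form $\SM/H\cong\Z^m$ with $m\ge1$. In particular Corollary \ref{cor:poles} applies.

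\begin{proof}[Proof of Theorem \ref{thm:D}(i)]
Let $E$ be the divisor of $N=\SU(\Ga)\subset K$. It depends only on the prime $P_\rho$, so we write $E(P)$. By Corollary \ref{cor:poles}, Lemma \ref{lem:sat} and Theorem \ref{thm:suff}(ii), $E$ is moderate and $\SU\subset\SK_E$.

\smallskip\noindent
\emph{Step 1: there are elements $c_w\in L^\times$, for $w\in W$, such that}
\begin{equation}\label{eq:cocycle}
c_{ww'}=c_w\,w(c_{w'}),\qquad c_g=1\ \ (g\in G),\qquad v_P(c_w)=E(P)-E(w^{-1}P).
\end{equation}
Choose generators $f_P$ of the height one primes with $f_{\mu P}=\mu(f_P)$ for $\mu\in\SM$. For $\mu\in\SM$ and an $\SM$-orbit $\Omega$ of primes put
\[c_\mu=\prod_Pf_P^{\,E(P)-E(\mu^{-1}P)},\qquad n_\Omega(\mu)=\sum_{P\in\Omega}\big(E(P)-E(\mu^{-1}P)\big).\]
Both are finite because $E$ is moderate. We have $c_{\mu\nu}=c_\mu\mu(c_\nu)$. The map $n_\Omega:\SM\to\Z$ is a homomorphism which vanishes on the stabilizer $H$ of the primes in $\Omega$, and $n_{g\Omega}(g\mu g^{-1})=n_\Omega(\mu)$. For $g\in G$ and $P\in\Omega$ we have $g(f_P)=\kappa(g,\Omega)f_{gP}$, with a scalar $\kappa(g,\Omega)$ independent of $P$. So
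\begin{equation}\label{eq:defect}
g(c_\mu)=c_{g\mu g^{-1}}\prod_\Omega\kappa(g,\Omega)^{n_\Omega(\mu)}.
\end{equation}

Suppose $\Omega\cong\Z^m$ with $m\ge2$. The function $E$ changes along only finitely many edges of the grid $\Z^m$, and the complement of a box is connected. So $E$ is constant outside a finite subset of $\Omega$, and $n_\Omega=0$.

Consequently, if $n_\Omega\neq0$, then $m=1$ and $H=\ker n_\Omega$. Each $f_P$ with $P\in\Omega$ is then a polynomial in the linear form $n_\Omega$, extended to $\K^r$. An element of $G$ which stabilizes $\Omega$ fixes this form, and hence fixes each such $f_P$. We may therefore choose the generators on the orbits $g\Omega$ by the rule $f_{gP}=g(f_P)$. With these choices the product in \eqref{eq:defect} is $1$, and $c_{\mu g}=c_\mu$ satisfies \eqref{eq:cocycle}.

\smallskip\noindent
\emph{Step 2: we may assume that, for every reflection $s$ along a prime $P$,}
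\begin{equation}\label{eq:refl}
c_s\equiv(-1)^{E(P)}\pmod{P\La_P}.
\end{equation}
By \eqref{eq:cocycle}, $c_s$ is a unit at $P$ and $c_s\,s(c_s)=1$. So $c_s\equiv\eta(s)(-1)^{E(P)}$ for a sign $\eta(s)$. If $s\in G$, then $c_s=1$, and $E(P)\in v_P(K^\times)$ is even by \eqref{eq:sign}. So $\eta(s)=1$ in that case. If $s'=wsw^{-1}$, then $c_{s'}\,s'(c_w)=c_w\,w(c_s)$. Applying \eqref{eq:sign} at the prime $wP$ gives $\eta(s')=\eta(s)$.

Let $W_0\subset W$ be the normal subgroup generated by the reflections. It is a Coxeter group on the reflections in the walls of a chamber, each reflection is conjugate to one of these, and $W_0$ is simply transitive on chambers \cite[Ch.~V, \S3]{BLie}. Two Coxeter generators whose product has odd order are conjugate. Hence $\eta$ extends to a character of $W_0$, and this character is invariant under conjugation by $W$. As $W$ is the semidirect product of $W_0$ with the stabilizer of a chamber, $\eta$ extends further to $\chi:W\to\{\pm1\}$.

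Define a character $\chi'$ of $W$ by $\chi'(\mu g)=\chi(\mu g)\chi(g)^{-1}$. It is trivial on $G$. The linear part of a reflection is a reflection in $G$, so $\chi'$ still agrees with $\eta$ on reflections. Replacing $c_w$ by $\chi'(w)c_w$ preserves \eqref{eq:cocycle} and gives \eqref{eq:refl}.

\smallskip\noindent
\emph{Step 3: the twist $\theta(a\mu)=ac_\mu\mu$ maps $\SK_E$ into $\SK_\Ga$.}
Choose $\rho$ in each $W$-orbit of $\SP$, and put $P=P_\rho$ and $b=f_P^{-E(P)}$. If $I_P=\{1\}$, put $f=b$. If $I_P=\{1,s\}$, put $f=b+c_s^{-1}s(b)$; then $s(f)=c_sf$, and $f/b\equiv2$ by \eqref{eq:sign} and \eqref{eq:refl}. In both cases $v_P(f)=-E(P)$, and $w(f)=c_wf$ for all $w\in I_P$. Since $I_P$ is the stabilizer of $\rho$, the formula
\[\Phi(\rho w)=w^{-1}(c_wf),\qquad w\in W,\]
defines a function $\Phi:\SP\to L^\times$. From \eqref{eq:cocycle} we get $w\Phi=c_w\Phi$ for all $w\in W$, and $v_\si(\Phi(\si))=-E(P_\si)$ for all $\si\in\SP$. Thus $\Phi\in\A$, and pointwise multiplication by $\Phi$ is a bijection $\A(0)\to\A(E)$. Moreover $X(\Phi\ph)=\Phi\cdot\theta(X)\ph$ for $X\in\SK$ and $\ph\in\A$. Therefore $\theta(\SK_E)$ preserves $\A(0)$, and $\theta(\SU)\subset\SK_\Ga$.
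\end{proof}

\subsection{Central parameters}

\begin{proof}[Proof of Theorem \ref{thm:D}(ii)]
Let $F=\Frac A$, which is central in $\SL$. Then $F\SU$ is a Galois ring in the lattice setting over $F$, and $F\SU\cap K=F\Ga$. It is a Galois order by Theorems \ref{thm:converse} and \ref{thm:suff}. Twists preserve the class of finitely generated Galois orders over $\Ga$. So by part (i) we may assume that $\SU$ is generated over $\Ga$ by a finite set $\SX$ of operators preserving $F\Ga$.

Let $y\in A$ be a prime element and put $P=y\La$. Then $v_P$ is $W$-invariant and $I_P=\{1\}$, so the $P$-classes are singletons. By Lemma \ref{lem:sep}(ii), $\La_P\SU$ is spanned by elements of the form $a\mu$. Hence it is stable under right multiplication by $\La_P$, and is a ring.

List the nonzero terms of the elements of $\SX$ as $a_1\mu_1,\ldots,a_k\mu_k$. They lie in $\La_P\SU$. Suppose $\prod_i\mu_i^{n_i}=1$ with integers $n_i\ge0$. Then $\prod_i(a_i\mu_i)^{n_i}\in\La_P\SU\cap L=\La_P$ by Lemma \ref{lem:bound}(i), so $\sum_in_iv_P(a_i)\ge0$. By Farkas' lemma there is a homomorphism $h_y:\SM\to\Q$ with
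\begin{equation}\label{eq:farkas}
v_P(a_i)+h_y(\mu_i)\ge0\qquad\text{for all }i.
\end{equation}
The group $G$ permutes these inequalities, so by averaging we may take $h_y$ to be $G$-invariant. If no $a_i$ has a pole at $P$ we take $h_y=0$. This leaves finitely many primes $y$, up to units.

Let $n$ be a common denominator for the values of all $h_y$. Let $F'$ be obtained from $F$ by adjoining an $n$-th root $z_y$ of each remaining $y$, and let $A'$ be the integral closure of $A$ in $F'$. Then $c'_\mu=\prod_yz_y^{\,nh_y(\mu)}$ defines a twist $\theta'$ in the setting \eqref{eq:lattice} with $A'$ in place of $A$. Put $\La'=A'[x_1,\ldots,x_r]$ and $\Ga'=(\La')^G$.

For $X\in\SX$, the operator $\theta'(X)$ has coefficients $a_ic'_{\mu_i}$. A height one prime $P'\subset\La'$ with $P'\cap A'\ne0$ lies over some $y\La$. The valuation of $a_ic'_{\mu_i}$ at $P'$ is a positive multiple of the left side of \eqref{eq:farkas}. So $\theta'(X)(\Ga')$ has no pole at such primes.

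It remains to show that $\theta'(X)$ preserves $F'\Ga'$. The operator $X$ does, by $F'$-linearity. Let $P'$ be a height one prime of $F'\La'$ and let $C$ be a $P'$-class. By Lemma \ref{lem:sep}(ii), $X_C(F'\Ga')$ has no pole at $P'$. Being $G$-invariant, $h_y$ extends to a homomorphism $W\to\Q$, and this vanishes on the finite groups $G$ and $I_{P'}$. By \eqref{eq:class}, $c'_\mu$ is therefore constant on $C$. So $\theta'(X)$ is an $F'$-linear combination of the operators $X_C$, and $\theta'(X)(F'\Ga')$ has no pole at $P'$.

Thus $\theta'(X)(\Ga')\subset\Ga'$ for all $X\in\SX$. Hence $\theta'$ maps the ring generated by $\Ga'\cup\SX$ onto a principal Galois order.
\end{proof}

\begin{thebibliography}{GKV97}

\bibitem[AP02]{AP02}
{\sc S.A. Abramov, M. Petkov\v{s}ek},
{\em On the structure of multivariate hypergeometric terms},
Adv. Appl. Math. 29 (2002) 386--411.

\bibitem[B89]{BAC}
{\sc N. Bourbaki},
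{\em Commutative algebra, Chapters 1--7},
Springer, 1989.

\bibitem[B02]{BLie}
{\sc N. Bourbaki},
{\em Lie groups and Lie algebras, Chapters 4--6},
Springer, 2002.

\bibitem[DFO94]{DFO94}
{\sc Yu.A. Drozd, V.M. Futorny, S.A. Ovsienko},
{\em Harish-Chandra subalgebras and Gelfand-Zetlin modules},
in: Finite-dimensional algebras and related topics, Kluwer, 1994, 79--93.

\bibitem[FO10]{FO10}
{\sc V. Futorny, S. Ovsienko},
{\em Galois orders in skew monoid rings},
J. Algebra 324 (2010) 598--630.

\bibitem[FO14]{FO14}
{\sc V. Futorny, S. Ovsienko},
{\em Fibers of characters in Gelfand-Tsetlin categories},
Trans. Amer. Math. Soc. 366 (2014) 4173--4208.

\bibitem[GKV97]{GKV97}
{\sc V. Ginzburg, M. Kapranov, E. Vasserot},
{\em Residue construction of Hecke algebras},
Adv. Math. 128 (1997) 1--19.

\bibitem[H20]{H20}
{\sc J.T. Hartwig},
{\em Principal Galois orders and Gelfand-Zeitlin modules},
Adv. Math. 359 (2020) 106806. Numbering as in arXiv:1710.04186.

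\bibitem[H21]{H21}
{\sc J.T. Hartwig},
{\em Harish-Chandra modules over Hopf Galois orders},
arXiv:2105.00539.

\bibitem[R20]{R20}
{\sc E.M. Rains},
{\em Elliptic double affine Hecke algebras},
SIGMA 16 (2020) 111; arXiv:1709.02989.

\bibitem[S23]{S23}
{\sc J. Schwarz},
{\em Harish-Chandra modules and Galois orders revisited},
arXiv:2303.00593.

\bibitem[S26]{S26}
{\sc J. Schwarz},
{\em Characteristic free Galois rings and generalized Weyl algebras},
arXiv:2601.10346.

\bibitem[Se79]{Se}
{\sc J.-P. Serre},
{\em Local fields},
Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[W24]{W24}
{\sc B. Webster},
{\em Gelfand-Tsetlin modules in the Coulomb context},
Ann. Represent. Theory 1 (2024); arXiv:1904.05415.

\bibitem[ZS60]{ZS}
{\sc O. Zariski, P. Samuel},
{\em Commutative algebra, Vol. II},
Van Nostrand, 1960.

\end{thebibliography}
\end{document}
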